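\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vv}{\mathsf v}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\mathrm t}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Ruijsenaars functions and the open modular spin chain]
{Weyl group invariant multivariate Ruijsenaars functions and the spectrum
of the open modular spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

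\begin{abstract}
We solve the spectral problem for an open modular spin chain of XXZ type
with $N$ sites and $2N+5$ real parameters. Its double-row transfer matrices
have commuting self-adjoint extensions with simple discrete joint spectrum,
and a function is an eigenvalue if and only if Baxter's equation has an even
holomorphic decaying solution. We obtain integral formulas for a complete
set of eigenfunctions, a determinant formula for their norms, and a
$W(D_{2N+4})$-symmetry of the spectrum. The main tool is a new multivariate
analogue of Ruijsenaars' hypergeometric function, which is nested in one set
of variables and invariant under signed permutations of the other. We prove
that it is the kernel of a unitary transform that separates the variables of
the chain. Unitarity and the spectral theorem are proved together, by
induction on $N$.
\end{abstract}

\maketitle

\section{Introduction}

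Ruijsenaars' hypergeometric function \cite{R1} diagonalizes the
Askey--Wilson operator at $|q|=1$ by means of a unitary transform \cite{R3}.
Groenevelt and Ledoux \cite{GL} extended this theory to several variables,
using nested products of one-variable functions. They contrast their
construction with the Weyl group invariant ones, and they ask whether such
transforms diagonalize noncompact analogues of the $q$-Onsager operators.
In the polynomial setting these operators underlie the open XXZ chain with
general boundary conditions \cite{BM}. The problem behind the question is
thus to diagonalize Sklyanin's double-row transfer matrix \cite{Sk} for the
modular double.

For the closed modular XXZ chain, Bytsko and Teschner \cite{BT} constructed
Baxter operators and formulated the quantization conditions, and Derkachov,
Kozlowski and Manashov \cite{DKoM} proved that the separation of variables is
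unitary. For open chains the spectrum is known in the spin $\frac12$ case
\cite{KMN}. The noncompact open models that have been studied are rational:
the $SL(2,\R)$ chain \cite{DKM}, the $SL(2,\C)$ chain \cite{ADV,KA} and the
$BC$ Toda chain \cite{BDK}. The recent paper \cite{KA} constructs Baxter
operators for two general boundaries, and reduces the one-boundary problem to
Baxter's equation under a factorization hypothesis. We know of no spectral
theorem for an open modular chain of arbitrary length. The aim of this paper
is to prove one.

Our chain acts on even functions of $N$ variables, as do the difference
operators of \cite{GL}. It is built from the Lax operator of the hyperbolic
modular double \cite{CS}, and it depends on imaginary parameters
$\theta_1,\ldots,\theta_{2N+4}$ and $s$. We construct a Baxter operator
$\bQ_N(\lambda;s)$ for it. Turning the boundary parameter $s$ into a new
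variable, we define
\[
\Phi^{(0)}:=1,\qquad
\Phi^{(N+1)}_{\gamma_1,\ldots,\gamma_{N+1}}(\,\cdot\,,s)
:=\bQ_N(\gamma_{N+1};s)\,\Phi^{(N)}_{\gamma_1,\ldots,\gamma_N}.
\]
The function $\Phi^{(1)}$ is Ruijsenaars' function. In general
$\Phi^{(N)}_\gamma(x)$ is nested in $x$ and $W(BC_N)$-invariant in $\gamma$.

Our first main result is that $\Phi^{(N)}$ is the kernel of a unitary
transform, with an explicit Plancherel measure of Gustafson type
(Theorem~\ref{thm:unitary}).

Our second main result is the solution of the spectral problem
(Theorem~\ref{thm:spectrum}). The joint spectrum is simple and discrete. It
consists exactly of the functions $t$ of a prescribed form for which
\begin{equation}\label{eq:baxter}
A(\lambda)Q(\lambda+w_1)+A(-\lambda)Q(\lambda-w_1)=t(\lambda)Q(\lambda),
\qquad
A(\lambda):=\frac{\prod_{r=1}^{2N+4}[\lambda+w-\theta_r]}
{[2\lambda][2\lambda+w_1]},
\end{equation}
has an even holomorphic decaying solution; here $[z]=2\sin(\pi z/w_2)$ and
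$2w=w_1+w_2$. Up to an explicit unimodular factor, the eigenfunctions are the
transforms of the products $Q(\gamma_1)\cdots Q(\gamma_N)$. No genericity of
$\theta$ or $s$ is assumed. Equation \eqref{eq:baxter} has the form of the
homogeneous Baxter equation of the open XXZ chain with two nondiagonal
boundaries \cite{KMN}. For $N=1$ it is the eigenvalue equation of the
Heun--Askey--Wilson operator \cite{BTVZ}.

Several ingredients are adapted from earlier work. Double-row Baxter
operators and raising operators go back to \cite{DKM}, and elliptic kernels of
this shape occur as supersymmetric indices \cite{RS,NNR}. We derive Baxter's
equation by triangularization \cite{PG}. We also use the quantum Wronskian
\cite{BT}, singular value decompositions as in \cite{RHS}, and the Green
identity method of \cite{KS,GL}. The new step is an induction. Unitarity in
$N$ variables gives the spectral theorem for $N$ sites, and this in turn
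reduces unitarity in $N+1$ variables to the asymptotics of a single entry of a
determinant. No multivariate integral evaluation is needed.

Section~\ref{sec:chain} defines the chain. Section~\ref{sec:Q} constructs
the Baxter operators and the functions $\Phi^{(N)}$.
Section~\ref{sec:baxter} derives and studies \eqref{eq:baxter}, and
Section~\ref{sec:transform} proves the two main results. The facts we quote
about the hyperbolic gamma function are listed in the appendix.

\subsection{Notation}
Throughout, $0<w_1<w_2$ and
\[
w:=\frac{w_1+w_2}2,\qquad h:=\frac{w_1}2,\qquad
\delta:=w-2h,\qquad \alpha:=\frac{2\pi}{w_1w_2}.
\]
We put $e(z):=e^{2\pi iz/w_2}$, $c(z):=e(z)+e(-z)$ and
$[z]:=2\sin(\pi z/w_2)$. A tilde means that $w_2$ is replaced by $w_1$. A sign
$\pm$ inside $\Gamma(\cdot)$ or $[\,\cdot\,]$ stands for the product over both
signs, so that $[z\pm y]=c(y)-c(z)$. We often use $[w_2-z]=[z]$. The letter
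$\Gamma$ denotes the hyperbolic gamma function, and
\[
W_a(x,y):=\Gamma(a\pm x\pm y),\qquad I_a(x,y):=\frac{W_a(x,y)}{\Gamma(2a)},
\qquad \dd m(x):=\frac{|\mathrm dx|}{\sqrt{w_1w_2}\,\Gamma(\pm2x)}.
\]
All integration variables run over $X:=i(0,\infty)$, where $\mathrm dm$ is
positive. We set $\cH_N:=L^2(X^N,\mathrm dm)$, with inner product
$(\cdot,\cdot)$, and $|x|:=\sum_j|x_j|$. The superscript $\tr$ denotes the
transpose for $\int fg\dd m$. The spectral parameters are related by
$\lambda=2\mu=2u-w$.

\section{The open modular spin chain}\label{sec:chain}

In this section we define the transfer matrix and determine its dependence on
$\lambda$.

\subsection{The transfer matrix}
Let $N\ge0$, $\theta\in(i\R)^{2N+4}$ and $s\in i\R$. Define
$\zeta_1,\ldots,\zeta_4$, $\xi_1,\ldots,\xi_N$ and
$\eta_1,\ldots,\eta_{N+1}$ by
\begin{equation}\label{eq:parameters}
\sum_{r=1}^4\zeta_r=0,\qquad
\zeta_k+\zeta_4=(-1)^{N+1}\theta_k\ \ (k\le3),\qquad
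2\eta_j=\theta_{2j+2},\qquad 2\xi_j=\theta_{2j+3},
\end{equation}
and put $\kappa:=(N+1)w-\frac12\sum_r\theta_r$. Let
$\mathsf E:=\{4,6,\ldots,2N+4\}$, and let $\mathsf P$ be its complement in
$\{1,\ldots,2N+4\}$.

Let $\vv(z):=(1,c(z))\in\C^2$ and let $\langle\cdot,\cdot\rangle$ be the
determinant pairing, so that $\langle\vv(z),\vv(y)\rangle=[z\pm y]$. Let
$\tau_j$ be the shift $x_j\mapsto x_j+h$. With $a_j:=\frac w2-h+\xi_j$ and
$b_j:=\frac w2-h-\eta_j$, the Lax operator and the monodromy matrix are
\[
L_j(\mu):=\sum_{\epsilon=\pm1}
\frac{|\vv(b_j-\mu-\epsilon x_j)\rangle\langle\vv(a_j+\mu-\epsilon x_j)|}
{[2\epsilon x_j]}\,\tau_j^{\epsilon},
\qquad L(\mu):=L_1(\mu)\cdots L_N(\mu).
\]

For a bilinear form $F$ on $\C^2$ we abbreviate $F(\vv(p),\vv(q))$ to
$F(p,q)$, and we call $t\mapsto F(t+\mu,t-\mu-h)$ the \emph{diagonal} of $F$.
If $[2\lambda+2h]\neq0$, taking the diagonal is a bijection onto the span of
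$1,e(t),e(-t),c(2t-h)$. The left boundary matrix is the form $k_\mu$ with
diagonal
\[
\prod_{r=1}^4\bigl[t+\tfrac w2-h+\zeta_r\bigr]=-c(2t-h)+\cdots.
\]
Writing the entries of $L(-\mu)$ to the left of those of $L(\mu)$, we set
\[
\mathcal K_\lambda(p,q):=k_\mu\bigl(L(-\mu)\vv(p),L(\mu)\vv(q)\bigr),
\qquad
Y_\lambda(s):=\mathcal K_\lambda(b_{N+1}+\mu-s,\,b_{N+1}-\mu+s+h).
\]
The double-row transfer matrix is
\begin{equation}\label{eq:T}
T(\lambda):=(-1)^N\,\frac{Y_\lambda(-s)-Y_\lambda(s)}{[2s][2\lambda-2h]},
\end{equation}
with the limit understood at $s=0$. Explicitly, $\mathcal K_\lambda$ arises
from $k_\mu$ by adding one site at a time. A site $x$ with parameters $a,b$
replaces a form $F$ by
\begin{equation}\label{eq:site}
\sum_{\epsilon',\epsilon}
\frac{[a-\mu-\epsilon'x\pm p][a+\mu-\epsilon\hat x\pm q]}
{[2\epsilon'x][2\epsilon\hat x]}\,
F(b+\mu-\epsilon'x,\,b-\mu-\epsilon\hat x)\,\tau^{\epsilon'+\epsilon},
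\qquad \hat x:=x+\epsilon'h.
\end{equation}

Let $\mathcal D\subset\cH_N$ be the dense space of polynomials in
$x_1^2,\ldots,x_N^2$ times $\exp(\sum_jx_j^2)$. On even functions the poles of
$L_j$ at $x_j=0$ cancel. Hence two rows map $\mathcal D$ to functions that are
holomorphic for $|\re x_j|<\delta$ and have Gaussian decay, and
$T(\lambda)\mathcal D\subset\cH_N$. The same holds for $T(\lambda)^\tr$,
because a contour shift shows that the transpose of
$\sum_\epsilon\phi(\epsilon x)[2\epsilon x]^{-1}\tau^\epsilon$ is
$\sum_\epsilon\phi(-\epsilon x-h)[2\epsilon x]^{-1}\tau^\epsilon$.

\begin{remark}
Neighboring sites in $L(\mu)$ are coupled by two brackets. The one that does
not contain $\lambda$ equals
$2\cos\frac\pi{w_2}(\epsilon x_j+\epsilon'x_{j+1}+h+\eta_{j+1}-\xi_j)$. After
rotating the variables by $i$, this is the numerator of the half-step
coefficient from which the operators of \cite[\S5]{GL} are built.
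\end{remark}

\subsection{Dependence on the spectral parameter}
The first lemma is a form of Sklyanin's quadratic relations.

\begin{lemma}\label{lem:crossing}
The diagonal of $\mathcal K_\lambda$ is even in $\lambda$, and
\begin{equation}\label{eq:T2}
T(\lambda)=(-1)^N\,\frac{Y_{-\lambda}(s)-Y_\lambda(s)}{[2\lambda][2s+2h]}.
\end{equation}
\end{lemma}

\begin{proof}
The form $\ell_{t'}(p,q):=[t'-\mu\pm p][t'+\mu-h\pm q]$ has the even diagonal
$[t'+t][t'+t-2h][t'-t\pm\lambda]$. For generic $\mu$, four such forms are a
basis. So every form with even diagonal, in particular $k_\mu$, is a
combination of them with coefficients even in $\lambda$. By induction it
suffices to treat \eqref{eq:site} with $F=\ell_{t'}$ and
$(p,q)=(t+\mu,t-\mu-h)$.

Put $a':=a-t$ and $b':=b-t'$. The terms with $\epsilon=\epsilon'$ depend on
$\lambda$ only through $[a'-\epsilon x\pm\lambda][b'-\epsilon x\pm\lambda]$.
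The other two add up to
\[
-[a+t\pm x][b+t'\pm x]\sum_\epsilon
\frac{\bigl(c(\epsilon x+h+\lambda)-c(a'+h)\bigr)
\bigl(c(\epsilon x+h-\lambda)-c(b'+h)\bigr)}
{[2\epsilon x][2\epsilon x+2h]}.
\]
The part of the numerator that is odd in $\lambda$ is a constant multiple of
$[2\epsilon x+2h][2\lambda]$, and it cancels in the sum. This proves the first
claim. For the second, replace $\mathcal K_\lambda$ by $\ell_{t'}$. Then
\[
Y_\lambda(s)=[t'+b_{N+1}\pm s]\bigl(c(s+h-\lambda)-c(t'-b_{N+1}-h)\bigr),
\]
and both \eqref{eq:T} and \eqref{eq:T2} equal $(-1)^{N+1}[t'+b_{N+1}\pm s]$.
\end{proof}

\begin{proposition}\label{prop:T}
There are difference operators $H_0,\ldots,H_{N-1}$, independent of $\lambda$,
such that
\begin{equation}\label{eq:Tform}
T(\lambda)=A(\lambda)+A(-\lambda)
+(-1)^N\bigl(c(s)-c(\kappa)\bigr)c(\lambda)^N
+\sum_{k=0}^{N-1}H_k\,c(\lambda)^k.
\end{equation}
\end{proposition}

\begin{proof}
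By continuity we may assume $w_2\ne2w_1$. The function
$k_\mu(t_1+\mu,t_2-\mu-h)$ is $w_2$-periodic in $\lambda$, and
\eqref{eq:site} preserves this property. So $T$ is even and $w_2$-periodic,
with at most simple poles at the zeros of $[2\lambda\pm2h]$. The same is true
of $A(\lambda)+A(-\lambda)$. We compare residues and asymptotics.

Let $\lambda\in\{-h,\delta\}$. Then $c(z+\lambda+h)=\sigma c(z)$, with
$\sigma=1$ and $\sigma=-1$ respectively. At this point $[2\lambda+2h]k_\mu$
has zero diagonal, so it is a multiple of $F_0(p,q):=c(p)-\sigma c(q)$. To find
the multiple we use the following identity, valid for all $\lambda$:
\begin{equation}\label{eq:kvalue}
[2\lambda+2h]\,k_\mu(w-u-h+\zeta_k,\,q)
=[u+\zeta_k\pm q]\prod_{r\ne k}[2u-\zeta_k-\zeta_r].
\end{equation}
Both sides are affine in $c(q)$, and they agree at the two points of the
diagonal with $t+\mu=\pm(w-u-h+\zeta_k)$. Hence the multiple is
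$-\sigma\prod_{k\le3}[w+\lambda-\zeta_k-\zeta_4]$.

Now take $F=F_0$ in \eqref{eq:site}. The terms with $\epsilon=\epsilon'$
vanish, and in the others $F_0$ equals $[2b+\lambda+2h][2\epsilon'x+2h]$. The
sum over $\epsilon'$ is
\[
-\sigma[2b_j+\lambda+2h][2a_j-\lambda]\,F_0
=-\sigma[w+\lambda-2\eta_j][w+\lambda-2\xi_j]\,F_0.
\]
At the arguments in $Y_\lambda(s)$, the form $F_0$ equals
$[w+\lambda-2\eta_{N+1}][2s+2h]$. By \eqref{eq:T2}, the value of
$[2\lambda][2\lambda+2h]T(\lambda)$ is therefore
\[
\sigma^{N+1}\prod_{k\le3}[w+\lambda-\zeta_k-\zeta_4]
\prod_{r\ge4}[w+\lambda-\theta_r]=\prod_r[w+\lambda-\theta_r],
\]
where we used the sign in \eqref{eq:parameters}. So the residues agree.

Finally let $e(\lambda)\to\infty$. Then
$k_\mu(t_1+\mu,t_2-\mu-h)=e(\lambda+h)(1-e(t_1-t_2))+O(1)$. In
\eqref{eq:site} only $\epsilon=-\epsilon'$ contributes to leading order, and
the sum multiplies the leading term by $e(\lambda)$. Thus \eqref{eq:T} gives
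$T(\lambda)/e(N\lambda)\to(-1)^Nc(s)$, whereas
$(A(\lambda)+A(-\lambda))/e(N\lambda)\to(-1)^Nc(\kappa)$.
\end{proof}

We write $\mathcal T$ for the $N$-dimensional affine space of functions
$t(\lambda)$ obtained from \eqref{eq:Tform} by replacing the Hamiltonians
$H_k$ by complex numbers.

\section{Baxter operators and multivariate Ruijsenaars functions}
\label{sec:Q}

In this section we construct the Baxter operators and prove their exchange
relations. These imply the Weyl group invariance of $\Phi^{(N)}$.

\subsection{Definition and elementary symmetries}
For $x\in X^N$, $y=(y_0,\ldots,y_N)$ and a sign $\epsilon$, put
\[
Z^\epsilon_u(x,y):=\prod_{j=1}^N
W_{w-u-\epsilon\eta_j}(y_{j-1},x_j)\,W_{u+\epsilon\xi_j}(x_j,y_j),
\qquad
B^\zeta_u(y_0):=\prod_{r=1}^4\Gamma(u+\zeta_r\pm y_0).
\]
For $0<\re u<w$ let $K(u)$ be the integral operator with kernel
\begin{equation}\label{eq:K}
K(u;x,x'):=\int_{X^{N+1}}B^\zeta_u(y_0)\,Z^+_u(x,y)\,Z^-_u(x',y)\,
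W_{w-u-\eta_{N+1}}(y_N,s)\dd m(y).
\end{equation}
The Baxter operator is defined for $|\re\lambda|<w$ by
\[
\bQ(\lambda)=\bQ_N(\lambda;s):=n(\lambda)K(u),\qquad
n(\lambda):=\prod_{r\in\mathsf P}\Gamma(w+\theta_r-\lambda)
\prod_{r\in\mathsf E}\Gamma(w+\theta_r+\lambda).
\]
Let $\theta'$ arise from $\theta$ by changing the signs of
$\theta_1,\theta_2,\theta_3,\theta_{2N+4}$, and let $K'$ be the corresponding
operator. Conjugating \eqref{eq:K} gives $K'(u)=K(\bar u)^*$.

\begin{lemma}\label{lem:bound}
For $u$ in a closed substrip and $\varepsilon>0$ there are
$C,\varepsilon'>0$ such that
\[
|K(u;x,x')|\le C\exp\bigl(C|u|-(\alpha w+\varepsilon')(|x|+|x'|)
-\alpha(w-|\re\lambda|-\varepsilon)|s|\bigr).
\]
Thus $K(u)$ is a Hilbert--Schmidt operator. It is holomorphic in $u$, and in
$\theta,s$ near imaginary values.
\end{lemma}

\begin{proof}
Put $p:=\re u$ and $q:=w-p$, and identify the variables with their moduli. By
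\eqref{eq:estimate} and $2\max(x,y)=x+y+|x-y|$, the integrand is at most
$Ce^{C|u|-\alpha w(|x|+|x'|)-\alpha\mathcal E}\dd y$, where
\[
\mathcal E:=2qy_0+2p(s-y_N)_+
+\sum_{j=1}^N\ \sum_{z=x_j,x_j'}\bigl(p|y_{j-1}-z|+q|z-y_j|\bigr).
\]
By the triangle inequality, $\mathcal E\ge2\min(p,q)s$, and $\mathcal E$
dominates a positive multiple of $|x|+|x'|+|y|$. Take a convex combination of
these two bounds. The second bound also absorbs small complex perturbations of
$\theta$ and $s$.
\end{proof}

\begin{lemma}\label{lem:even}
We have $\bQ(-\lambda)=\bQ(\lambda)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:V1} to each integral over $y_j$. As the first four parameters
we take those of $B^\zeta_u$ if $j=0$, and those joining $y_j$ to $x_j,x_j'$
if $j\ge1$. At $y_N$ we use the version with one point at infinity. This
replaces $u$ by $w-u$. The factors $W_{2u}(x_j,x_j')$ and
$W_{2w-2u}(x_j,x_j')$, produced by $y_j$ and $y_{j-1}$, cancel. Hence
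$K(u)=\rho(\lambda)K(w-u)$ with
\[
\rho(\lambda):=\prod_{r\in\mathsf P}\Gamma(w+\lambda\pm\theta_r)
\prod_{r\in\mathsf E}\Gamma(w-\lambda\pm\theta_r)
=\frac{n(-\lambda)}{n(\lambda)}.\qedhere
\]
\end{proof}

\subsection{Exchange relations}
For $N\geq1$ let $\Lambda(\lambda):=\bQ_{N-1}(\lambda;x_N)$, with parameters
$\theta_1,\ldots,\theta_{2N+2}$. It maps functions of $N-1$ variables to
functions of $N$ variables. By \eqref{eq:parameters} its kernel contains
$B^{-\zeta}_u$.

\begin{proposition}\label{prop:exchange}
We have $K(u)K'(v)=K(v)K'(u)$. For $\lambda,\gamma\in i\R$ we also have the
identity of kernels
$\bQ(\lambda)\Lambda(\gamma)=\bQ(\gamma)\Lambda(\lambda)$.
\end{proposition}

\begin{proof}
By analyticity we may take $\re u,\re v$ close to $w/2$, with $\re v<\re u$
and $\re(u+v)<w$. If $u,v$ are real and $\theta=0$, all integrands below are
positive, so Tonelli's theorem justifies each step and shows that all integrals
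are finite. By \eqref{eq:estimate} these integrands dominate the general ones
up to constants.

Let $y,y'$ be the integration variables of the two kernels, and let $z$ be the
variable between them. Put $\eta:=\eta_{N+1}$ and
$\chi^\epsilon(u):=\prod_{j\le N}\Gamma(2u+2\epsilon\xi_j)/
\Gamma(2u+2\epsilon\eta_j)$, so that
$\chi^\epsilon(w-u)\chi^{-\epsilon}(u)=1$. Applying \eqref{eq:V1} to each
$z_j$ gives
\begin{multline}\label{eq:row1}
\int Z^-_u(z,y)Z^+_v(z,y')\dd m(z)\\
=\chi^-(u)\chi^+(v)\,\frac{W_{u+v}(y_N,y_N')}{W_{u+v}(y_0,y_0')}
\int Z^-_{w-v}(z,y)Z^+_{w-u}(z,y')\dd m(z).
\end{multline}

Let $R_{p,q}(y_0,y_N)$ be the integral of $Z^+_p(x,y)Z^-_q(z,y)$ over
$y_1,\ldots,y_{N-1}$, regarded as the kernel of an operator (the identity if
$N=0$). Define $R'_{p,q}$ in the same way from $Z^+_p(z,y')Z^-_q(x',y')$. If
$a:=p+q-w$ has positive real part, then
\begin{equation}\label{eq:row2}
I_aR_{p,q}=\chi^+(p)\chi^-(q)\,R_{w-q,w-p}\,I_a,
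\end{equation}
and likewise for $R'$. Indeed, \eqref{eq:star} at $y_0$ produces a factor
$W_{w-a}(x_1,z_1)$. Applying \eqref{eq:V1} at $y_1,\ldots,y_{N-1}$ moves it to
$W_{w-a}(x_N,z_N)$. Then \eqref{eq:star}, read backwards, turns the triangle
$x_N,z_N,y_N$ into a star.

By \eqref{eq:row1}, the kernel of $K(u)K'(v)$ is the integral over
$z,y_0,y_0'$ of
\[
\chi^-(u)\chi^+(v)\,F^{uv}\cdot(R_{u,w-v}\otimes R'_{w-u,v})D^{uv},
\]
where, as functions of two single variables $t,t'$,
\begin{align*}
F^{uv}(t,t')&:=B^\zeta_u(t)\,B^{-\zeta}_v(t')\,W_{2w-u-v}(t,t'),\\
D^{uv}(t,t')&:=W_{w-u-\eta}(t,s)\,W_{w-v+\eta}(t',s)\,W_{u+v}(t,t').
\end{align*}
Take $a:=u-v$. By \eqref{eq:star} and \eqref{eq:chain},
$D^{uv}=(1\otimes I_a)D$ and $D^{vu}=(I_a\otimes1)D$ with
\[
D(t,t'):=\int I_{v-\eta}(t,r)\,I_{v+\eta}(t',r)\,I_{w-u-v}(s,r)\dd m(r).
\]
Moving $I_a$ to the left by \eqref{eq:row2}, the two products become integrals
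of $(1\otimes I_a)F^{uv}$ and of $(I_a\otimes1)F^{vu}$ against the same
function $\chi^-(v)\chi^+(v)(R_{u,w-v}\otimes R'_{w-v,u})D$. Finally,
\[
(1\otimes I_a)F^{uv}=(I_a\otimes1)F^{vu}.
\]
This is \eqref{eq:V2} with last four parameters $v-\zeta_r$; its prefactor is
$B^{-\zeta}_u(t')/B^\zeta_u(t)$. The first identity follows.

For the second we repeat the argument with $y_N'=x_N'=\infty$. Formula
\eqref{eq:row1} remains valid. For $R'$ the last step in the proof of
\eqref{eq:row2} is absent, so that
\[
I_aR'_{w-v,u}=\frac{\chi^-(u)}{\chi^-(v)}\,
\frac{\Gamma(2v-2\xi_N)}{\Gamma(2u-2\xi_N)}\,R'_{w-u,v}.
\]
Moreover $D^{uv}=\Gamma(2w-2u-2\eta)D$ and $D^{vu}=\Gamma(2w-2v-2\eta)I_aD$,
now with $D:=I_{w-u-\eta}(\cdot,s)$. Hence the product of the unnormalized
kernels becomes symmetric in $u,v$ after division by
$\Gamma(2u-2\xi_N)\Gamma(2w-2u-2\eta)$. This is exactly the factor by which
the normalizations $n(\lambda)$ for $N$ and $N-1$ differ.
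\end{proof}

\subsection{Multivariate Ruijsenaars functions}
Define $\Phi^{(N)}_\gamma(x)$ for $\gamma\in(i\R)^N$ by the recursion in the
introduction. It depends only on $\theta_1,\ldots,\theta_{2N+2}$. By
Lemma~\ref{lem:bound} the integrals converge absolutely, and
\begin{equation}\label{eq:Phibound}
\Phi^{(N)}_\gamma(x)=O\bigl(e^{-(\alpha w-\varepsilon)|x|}\bigr)
\qquad\text{for every }\varepsilon>0.
\end{equation}
By Lemma~\ref{lem:even} and Proposition~\ref{prop:exchange}, it is invariant
under signed permutations of $\gamma$. For $N=1$ it is the six-parameter
hyperbolic Euler integral, which equals Ruijsenaars' function up to gamma
factors \cite[\S4]{BRS}.

\section{Baxter's difference equation}\label{sec:baxter}

In this section we show that $\bQ$ satisfies \eqref{eq:baxter}. We then study
the scalar solutions of this equation.

\subsection{A difference equation for the Baxter operator}

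\begin{proposition}\label{prop:baxter}
For $f\in\mathcal D$ and $|\re\lambda|<\delta$,
\[
\bQ(\lambda)^\tr T(\lambda)^\tr f
=A(\lambda)\bQ(\lambda+2h)^\tr f+A(-\lambda)\bQ(\lambda-2h)^\tr f.
\]
\end{proposition}

\begin{proof}
For imaginary $\lambda\ne0$ and fixed $x'$, both sides are absolutely
convergent integrals that are real analytic in $w_2\in(w_1,\infty)$. So we may
assume that $w_2/w_1$ is large. Then none of the shifts below moves a pole
across a contour, and it suffices to prove the equation for the kernel, with
$T$ acting on $x$.

For a single site, let $L^{a,b}$ be the Lax operator built from
$\vv(b-h-\epsilon x)$ and $\vv(a-h-\epsilon x)$. From
$\tau^\epsilon W_a(x,y)=[a-h+\epsilon x\pm y]W_{a-h}(x,y)$ and
\begin{equation}\label{eq:plucker}
\sum_\epsilon\frac{[b+\epsilon x\pm y]}{[2\epsilon x]}\,\vv(b-\epsilon x)
=[2b]\,\vv(y)
\end{equation}
we obtain the triangularity relations
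\begin{align}
L^{a,b}\,W_b(y',x)W_a(x,y)\,|\vv(y)\rangle
&=[2b-2h]\,W_{b-h}(y',x)W_{a+h}(x,y)\,|\vv(y')\rangle,\label{eq:up}\\
\langle\vv(y')|\,L^{a,b}\,W_b(y',x)W_a(x,y)
&=-[2a-2h]\,W_{b+h}(y',x)W_{a-h}(x,y)\,\langle\vv(y)|.\label{eq:down}
\end{align}

Put $u_1:=u+\frac h2$, $u_2:=w-u-h$ and $b:=b_{N+1}$. Let $\Omega(u)$ be the
product of all factors $W$ in \eqref{eq:K}, with $(\xi_j,\eta_j,s)$ replaced
by $(\xi_j+\frac h2,\eta_j+\frac h2,s+h)$. Define
\[
J:=\int\vv(y_0)B^\zeta_u(y_0)\,\Omega(u_1)\dd m(y),\qquad
J':=\int\vv(y_0)B^\zeta_{u_2}(y_0)\,\Omega(w-u_1)\dd m(y).
\]
We write $K(u;s)$ for the kernel \eqref{eq:K}.

\emph{The first row.} By \eqref{eq:plucker} at $x=s+h$, followed by
\eqref{eq:up},
\begin{multline*}
L(\mu)\bigl(\vv(b-\mu-s-h)K(u;s+2h)-\vv(b-\mu+s+h)K(u;s)\bigr)\\
=[2s+2h]\prod_{r\in\mathsf E}[w+\lambda+\theta_r]\;J.
\end{multline*}

\emph{The boundary.} Pairing $J$ with $\vv(u+\zeta_k)$ raises the parameter
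$u+\zeta_k$ of $B^\zeta_u$ by $2h$. The four parameters then add up to $4u_1$,
so we can transform as in Lemma~\ref{lem:even}. Comparing the prefactor with
$\rho$, we get
\begin{multline*}
\prod_{r\in\mathsf E}[w+\lambda+\theta_r]\;\langle\vv(u+\zeta_k),J\rangle\\
=\rho(\lambda)\prod_j[w+\lambda+2\xi_j]\prod_{r\ne k}[2u+\zeta_k+\zeta_r]\;
\langle\vv(u_2+\zeta_k),J'\rangle.
\end{multline*}
For generic $\zeta$ the vectors $\vv(u_2+\zeta_k)$ span $\C^2$. Hence
\eqref{eq:kvalue} gives, for all $V\in\C^2$,
\[
[2\lambda+2h]\prod_{r\in\mathsf E}[w+\lambda+\theta_r]\;k_\mu(V,J)
=\rho(\lambda)\prod_j[w+\lambda+2\xi_j]\prod_{k\le3}[w+\lambda\pm\theta_k]\;
\langle V,J'\rangle.
\]

\emph{The second row.} We have
$\langle\vv(b+\mu-s),\vv(y)\rangle W_{u-\eta_{N+1}}(y,s+h)
=W_{u-\eta_{N+1}+h}(y,s)$. Together with \eqref{eq:down} this gives
\[
\langle L(-\mu)\vv(b+\mu-s),J'\rangle
=(-1)^N\prod_j[w+\lambda-2\xi_j]\;K(u_2;s).
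\]

We combine the three steps and multiply by $n(\lambda)$. The point $u_2$
corresponds to $-\lambda-2h$, and $n(\lambda)\rho(\lambda)=n(-\lambda)$. Also
\[
\frac{n(-\lambda)}{n(-\lambda-2h)}
=\frac{\prod_{r\in\mathsf E}[w+\lambda-\theta_r]}
{\prod_{r\in\mathsf P}[w+\lambda+\theta_r]}.
\]
Therefore
\begin{multline*}
\mathcal K_\lambda(b-s+\mu,\,b-s-\mu-h)\,\bQ(\lambda;s+2h)
-Y_\lambda(s)\,\bQ(\lambda;s)\\
=(-1)^N[2s+2h][2\lambda]A(\lambda)\,\bQ(\lambda+2h;s).
\end{multline*}
The first term is even in $\lambda$, by Lemmas~\ref{lem:crossing}
and~\ref{lem:even}. Subtracting the same equation at $-\lambda$ and using
\eqref{eq:T2} finishes the proof.
\end{proof}

\subsection{Asymptotics of solutions}
Let $t\in\mathcal T$. We call a nonzero solution $Q$ of \eqref{eq:baxter}
\emph{admissible} if it is even, holomorphic for $|\re\lambda|<w$,
exponentially bounded on closed substrips, and satisfies
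\begin{equation}\label{eq:admissible}
e^{\alpha Nw|\lambda|}Q(\lambda)\in L^2(i\R).
\end{equation}
Put $U_r(\lambda):=\Gamma(w+\theta_r\pm\lambda)$, which is unimodular on
$i\R$. Since
$U_r(\lambda+2h)/U_r(\lambda)=[\lambda+w+\theta_r]/[\lambda+w-\theta_r]$, we
have the following rule:
\begin{equation}\label{eq:gauge}
Q/U_r\ \text{ solves \eqref{eq:baxter} with the same $t$ and with $\theta_r$
replaced by $-\theta_r$.}
\end{equation}

With $p:=t(\lambda)-A(\lambda)-A(-\lambda)$, which is entire, the equation
reads
\begin{multline}\label{eq:continue}
\prod_r[\lambda+w-\theta_r]\;\bigl(Q(\lambda+2h)-Q(\lambda)\bigr)\\
=[2\lambda+2h]\Bigl([2\lambda]\,p\,Q(\lambda)
-\prod_r[w-\theta_r-\lambda]\,
\frac{Q(\lambda-2h)-Q(\lambda)}{[2\lambda-2h]}\Bigr).
\end{multline}
This continues $Q$ meromorphically to $\C$. Since $Q$ is even, the right-hand
side is holomorphic for $0\le\re\lambda<w$, and it vanishes at
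$\lambda=\delta$. Consequently
\begin{equation}\label{eq:edge}
\frac{Q(w+z)-Q(\delta+z)}{\prod_r\Gamma(\theta_r-z)}
\ \text{ is holomorphic for $|\re z|<2h$ and vanishes at $z=0$.}
\end{equation}

\begin{lemma}\label{lem:asymptotics}
Let $Q$ be admissible and $s\neq0$. As $\im\lambda\to-\infty$ with
$\re\lambda$ bounded,
\[
Q(\lambda)=e^{-i\alpha\kappa\lambda}
\bigl(q_+e^{i\alpha s\lambda}+q_-e^{-i\alpha s\lambda}
+O(e^{-\varepsilon|\lambda|})\bigr)
\]
for some constants $q_\pm$ and $\varepsilon>0$. For $s=0$ the bracket is
$O(|\lambda|)$. Suppose that $Q$ and $t$ depend holomorphically on $s$ near a
point of $X$, with uniform exponential bounds, and that $Q$ is admissible for
$s\in X$. Then $q_\pm$ are holomorphic in $s$ and the error is locally uniform.
\end{lemma}

\begin{proof}
Put $g(y):=\frac12(1+\operatorname{erf}y)\,e^{\alpha\kappa y}Q(-iy)$. The
asymptotics of $A$ and $t$ give
\[
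g(y+iw_1)+g(y-iw_1)-c(s)g(y)=E(y),
\]
where, up to a term with Gaussian decay, $|E(y)|$ is at most a constant times
$e^{-\alpha w_1|y|}\sum_{|j|\le1}|g(y+ijw_1)|$. Suppose that
$e^{-by}g(y+i\tau)\in L^2(\R)$ for $|\tau|\le w_1$; this is true for large
$b$. The two-sided Laplace transforms satisfy
\[
\bigl(2\cos(w_1k)-c(s)\bigr)\hat g(k)=\hat E(k).
\]
For $\re k>b-\alpha w_1$ the function $\hat E$ is holomorphic and square
integrable on vertical lines. So we can lower $b$ by about $\alpha w_1/2$, at
the cost of residues at the points $\pm\alpha s+\alpha w_2\Z$. Division by the
cosine restores the bounds for all $|\tau|\le w_1$.

A residue with $\re k>0$ has $\re k\ge\alpha w_2>\alpha w$, so it vanishes by
\eqref{eq:admissible}. We can thus repeat the step until $b<0$, and only the
residues at $\pm\alpha s$ remain. The recurrence carries the bound on the
remainder to all horizontal strips, and Cauchy's formula makes it pointwise.
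All steps are holomorphic and locally uniform in $s$, and residues that vanish
for $s\in X$ vanish identically.
\end{proof}

\subsection{Casorati determinants and Green's identity}

\begin{lemma}\label{lem:wronskian}
For admissible $Q$ there is a constant $C_Q$ such that
\begin{equation}\label{eq:wronskian}
Q(\lambda+w)Q(\lambda-w)-Q(\lambda+\delta)Q(\lambda-\delta)
=C_Q\,\frac{\prod_r\Gamma(\theta_r\pm\lambda)}{\Gamma(\pm2\lambda)},
\end{equation}
and $q_+q_-=C_Q\,\Gamma(\pm2s)$ if $s\ne0$. If $C_Q\neq0$, every admissible
solution with the same $t$ is a multiple of $Q$.
\end{lemma}

\begin{proof}
The left-hand side is the Casorati determinant of $Q(\lambda+\frac{w_2}2)$ and
$Q(\lambda-\frac{w_2}2)$, which solve the same equation. Passing from
$\lambda-h$ to $\lambda+h$ multiplies it by
$A(-\lambda-\frac{w_2}2)/A(\lambda+\frac{w_2}2)$. The function
$[2\lambda]\prod_r\Gamma(\theta_r\pm\lambda)$ has the same multiplier, so
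their quotient is $2h$-periodic. It is odd, it is holomorphic for
$|\re\lambda|\le h$ by \eqref{eq:edge}, and it is
$O(|\lambda|^2e^{\alpha w_2|\lambda|})$ by Lemma~\ref{lem:asymptotics}. Hence
it is a multiple of $\widetilde{[2\lambda]}$, which proves
\eqref{eq:wronskian}. Comparing leading terms gives the value of $q_+q_-$,
because $2\cos(2\alpha sw)-2\cos(2\alpha s\delta)=1/\Gamma(\pm2s)$.

Let $P$ be another admissible solution. In the same way,
\[
\frac{Q(\lambda+h)P(\lambda-h)-Q(\lambda-h)P(\lambda+h)}
{[2\lambda]\prod_r\Gamma(\frac{w_2}2+\theta_r\pm\lambda)}
\]
is entire and $2h$-periodic. It is
$O(|\lambda|^2e^{-\alpha(N+1)w_2|\lambda|})$, hence zero. So $P=\phi Q$ with
$\phi$ meromorphic and $2h$-periodic. Apply \eqref{eq:wronskian} to $P+zQ$.
If $C_Q\ne0$, it shows that $(\phi(\lambda+w)+z)(\phi(\lambda-w)+z)$ is
independent of $\lambda$ for every $z$. Thus $\phi$ is constant.
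\end{proof}

On symmetric functions of $\gamma\in X^n$ we use the positive measure
\begin{equation}\label{eq:omega}
\mathrm d\omega_n(\gamma):=\frac1{n!}\prod_{j<k}
\frac1{\Gamma(\pm\gamma_j\pm\gamma_k)}\prod_{j=1}^n\mathrm dm(\gamma_j),
\end{equation}
and we write $Q^{\otimes n}(\gamma):=\prod_jQ(\gamma_j)$. The product over
$j<k$ is the product of the Vandermonde determinants in $c(\gamma_j)$ and
$\tilde c(\gamma_j)$. Hence Andr\'eief's identity gives
\begin{equation}\label{eq:andreief}
\int_{\max|\gamma_j|<R}Q^{\otimes n}\overline{P^{\otimes n}}\dd\omega_n
=\det\bigl(M^R_{kl}\bigr)_{k,l=0}^{n-1},\qquad
M^R_{kl}:=\int_{|\lambda|<R}Q\overline P\,c^k\tilde c^{\,l}\dd m.
\end{equation}
Let $Q,P$ be admissible and $k,l\le N$. By Lemma~\ref{lem:asymptotics},
$M^R_{kl}$ converges exponentially fast as $R\to\infty$, unless $k=l=N$.

\begin{lemma}\label{lem:green}
Let $Q$ and $P$ be admissible for $(s,t)$ and $(s',t')$, where $t'$ is real on
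$\R$. Write $t-t'=\sum_{k=0}^Np_kc^k$. Then $\sum_kp_kM^R_{kl}\to0$ for $l<N$.
For $l=N$ and $s,s'\ne0$, this sum is a linear combination of the four
exponentials $e^{\alpha(\pm s\pm s')R}$, plus $o(1)$. In particular, if $s=s'$
and $t\ne t'$, then $Q^{\otimes N}\perp P^{\otimes N}$ in $L^2(\omega_N)$.
\end{lemma}

\begin{proof}
The function $P^\sharp(\lambda):=\overline{P(\bar\lambda)}$ equals
$\overline P$ on $i\R$, and it solves \eqref{eq:baxter} with $-\theta$ and
$t'$. The function $\phi_\theta(\lambda):=A(\lambda)/\Gamma(\pm2\lambda)$ is
holomorphic for $-2h\le\re\lambda\le0$, and
$\phi_\theta(\lambda-2h)=\phi_{-\theta}(-\lambda)$. Put
$J(\lambda):=\phi_\theta(\lambda)Q(\lambda+2h)P^\sharp(\lambda)
\tilde c(\lambda)^l$. Since $\tilde c$ is $2h$-periodic,
\[
\frac{(t-t')\,QP^\sharp\,\tilde c^{\,l}}{\Gamma(\pm2\lambda)}
=J(\lambda)-J(\lambda-2h)+J(-\lambda)-J(-\lambda-2h).
\]
Integrate over $[-iR,iR]$. By Cauchy's theorem only the integrals of $J$ over
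the two segments $\pm iR+[-2h,0]$ remain. By Lemma~\ref{lem:asymptotics} they
are $O(R^2e^{\alpha(l-N)w_2R})$, and for $l=N$ they have the stated form. If
$s=s'$ then $p_N=0$, so the limit of the matrix in \eqref{eq:andreief} with
$n=N$ is singular.
\end{proof}

\section{The multivariate transform and the spectrum}\label{sec:transform}

For $f\in\cH_N$ with bounded support in $x_N$, define
\[
(\cS_Nf)(\gamma):=\int_{X^N}f(x)\,\overline{\Phi^{(N)}_\gamma(x)}\dd m(x).
\]
We prove by induction on $N$ the statement
\begin{equation}\label{eq:hyp}
\cS_N\ \text{ is an isometry into $L^2(\omega_N)$, for all parameters.}
\end{equation}
It is trivial for $N=0$. In the next three subsections we assume
\eqref{eq:hyp} for a fixed $N$. By \eqref{eq:Phibound} and truncation, the
integral formula for $\cS_Nf$ then also holds if
$f=O(e^{-(\alpha w+\varepsilon)|x|})$.

\subsection{Eigenfunctions of the Baxter operators}
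For real $u$, the operators
$\left(\begin{smallmatrix}0&K(u)\\K'(u)&0\end{smallmatrix}\right)$ are compact
and self-adjoint. They commute by Proposition~\ref{prop:exchange}, applied to
$\theta$ and $\theta'$. Diagonalizing them jointly, we find orthonormal systems
$\Psi_n,\Psi_n'$ and nonzero holomorphic functions $K_n$, real for real $u$,
such that
\[
K(u)=\sum_nK_n(u)\,(\,\cdot\,,\Psi_n')\,\Psi_n.
\]
By Lemma~\ref{lem:bound}, $\Psi_n$ and $\Psi_n'$ are
$O(e^{-(\alpha w+\varepsilon)|x|})$. Put $Q_n(\lambda):=n(\lambda)K_n(u)$.

\begin{proposition}\label{prop:factor}
There are constants $c_n\neq0$ such that
\begin{equation}\label{eq:factor}
(\Phi^{(N)}_\gamma,\Psi_n')=c_nQ_n^{\otimes N}(\gamma),\qquad
(\Phi^{(N+1)}_\gamma(\,\cdot\,,s),\Psi_n)=c_nQ_n^{\otimes(N+1)}(\gamma).
\end{equation}
The function $Q_n$ is admissible for some $t_n\in\mathcal T$ that is real on
$\R$ and on $i\R$, and
\begin{equation}\label{eq:weak}
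\int(T(\lambda)^\tr f)\,\Psi_n\dd m=t_n(\lambda)\int f\,\Psi_n\dd m,
\qquad f\in\mathcal D.
\end{equation}
\end{proposition}

\begin{proof}
The function
$(\Phi^{(N+1)}_\gamma(\cdot,s),\Psi_n)
=Q_n(\gamma_{N+1})(\Phi^{(N)}_{\gamma_1,\ldots,\gamma_N},\Psi_n')$
is symmetric in all $N+1$ variables. This gives \eqref{eq:factor}. By
\eqref{eq:hyp}, $c_n\ne0$ and $Q_n^{\otimes N}\in L^2(\omega_N)$. For
$N\ge1$, fixing all variables but one now gives \eqref{eq:admissible}. For
$N=0$ and $\lambda\in i\R$, the integrand in \eqref{eq:K} is at most
$C\exp(2\alpha w|y|-3\alpha w\max(|y|,|\mu|))\dd y$. So
$Q_n=O(e^{-\alpha w|\lambda|/2})$, and \eqref{eq:admissible} holds again.

Integrating Proposition~\ref{prop:baxter} against $\Psi_n'$ gives
\eqref{eq:weak}, with $t_n$ defined by \eqref{eq:baxter}.
Proposition~\ref{prop:T} then shows that $t_n\in\mathcal T$. Since $K_n$ is
real,
\begin{equation}\label{eq:real}
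Q_n^\sharp=Q_n\big/\textstyle\prod_rU_r.
\end{equation}
This function solves the equation for $-\theta$ with $t_n^\sharp$, and by
\eqref{eq:gauge} also with $t_n$. So the even function $t_n$ equals
$t_n^\sharp$.
\end{proof}

\subsection{Completeness of the eigenfunctions}
We compute the constants $C_n:=C_{Q_n}$ by showing that $K(u)^\tr$ is a
multiple of an isometry at a point on the boundary of the strip.

\begin{lemma}\label{lem:limit}
Let $\tau\in i\R$. As $\varepsilon\downarrow0$, the operators
$J_\varepsilon:=I_{\varepsilon+\tau}\circ e^{-2\alpha\varepsilon|x|}$ on
$\cH_1$ are uniformly bounded and converge strongly to an isometry.
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, on $C_{\mathrm c}(X)$ we have
$J_\varepsilon^*J_{\varepsilon'}=e^{-2\alpha\varepsilon|x|}
I_{\varepsilon+\varepsilon'}e^{-2\alpha\varepsilon'|x|}$. Take
$\varepsilon=\varepsilon'$ and conjugate to Lebesgue measure. By
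\eqref{eq:pole} and \eqref{eq:estimate}, the kernel is at most
$C\varepsilon/(\varepsilon^2+|x-y|^2)$, which gives the uniform bound. By
\eqref{eq:pole}, $I_\varepsilon$ is an approximate identity. Hence
$(J_\varepsilon g,J_{\varepsilon'}g)\to\|g\|^2$ for $g\in C_{\mathrm c}(X)$,
and the claim follows.
\end{proof}

\begin{proposition}\label{prop:complete}
Both $\{\Psi_n\}$ and $\{\Psi_n'\}$ are orthonormal bases of $\cH_N$. Moreover
$C_n=1$ for all $n$, and the $t_n$ are pairwise distinct.
\end{proposition}

\begin{proof}
Put
\[
\widehat K(u):=\frac{K(u)}{\prod_{r\in\mathsf P}\Gamma(2u\pm\theta_r)}
=\frac{\bQ(\lambda)}{\prod_r\Gamma(w+\theta_r+\lambda)}.
\]
Let $f\in\mathcal D$ and $f_n:=\int f\Psi_n\dd m$. As in \eqref{eq:continue},
Proposition~\ref{prop:baxter} continues the vector $\widehat K(u)^\tr f$
holomorphically across $\re u=0$, jointly in $u$ and $\theta$. For
$\lambda\in i\R$, the evenness of $Q_n$ and the reality of $K_n$ give
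\begin{align*}
Q_n(\lambda+w)Q_n(\lambda-w)
&=\textstyle\prod_r\Gamma(\theta_r\pm\lambda)\;|\widehat K_n(\mu)|^2,\\
Q_n(\lambda+\delta)Q_n(\lambda-\delta)
&=n(\lambda-\delta)n(-\lambda-\delta)\,|K_n(h+\mu)|^2.
\end{align*}
With $\nu(\lambda):=n(\lambda-\delta)n(-\lambda-\delta)/
\prod_r\Gamma(\theta_r\pm\lambda)$, equation \eqref{eq:wronskian} yields
\begin{equation}\label{eq:quadratic}
\|\widehat K(\mu)^\tr f\|^2-\nu(\lambda)\|K(h+\mu)^\tr f\|^2
=\frac1{\Gamma(\pm2\lambda)}\sum_nC_n|f_n|^2.
\end{equation}

Suppose that $\theta_4\ne0$ and take $\lambda=\theta_4=2\eta_1$, so that
$\nu(\lambda)=0$. We compute $\widehat K(\eta_1)^\tr f$ as a limit, giving $u$
and $\eta_1$ the common value $\frac12\theta_4+\varepsilon$. The factor of
\eqref{eq:K} joining $y_0$ to $x_1'$ is then $W_w=1$. By \eqref{eq:beta}, the
integral over $y_0$ equals
\[
\Gamma(2w-4u)\prod_{k\le3}\Gamma(2u\pm\theta_k)
\prod_{r=1}^4\Gamma(w-u+\zeta_r\pm x_1),
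\]
where $x_1:=s$ if $N=0$. We now integrate in the order
$x_1,\ldots,x_N,y_N,\ldots,y_1$. Then $\widehat K(u)^\tr f/\Gamma(2w-4u)$
arises from $f$ by applying
$I_{u+\xi_1},\ldots,I_{u+\xi_N},I_{u-\xi_N},\ldots,I_{u-\xi_1}$, each in one
variable. The first is preceded by multiplication by the last product above,
and each of the others by one of the remaining factors $W_a$, which have
$\re a=w-\varepsilon$.

Each of these multipliers is uniformly $O(e^{-2\alpha\varepsilon|x|})$ in the
variable $x$ integrated next, and it converges pointwise to a unimodular
function. By Lemma~\ref{lem:limit}, the limit has norm $\|f\|$. Since
$|\Gamma(2w-2\theta_4)|^2=1/\Gamma(\pm2\theta_4)$, we conclude that
\begin{equation}\label{eq:parseval}
\sum_nC_n|f_n|^2=\|f\|^2,\qquad f\in\mathcal D.
\end{equation}
For fixed $\lambda\ne0$ the left-hand side of \eqref{eq:quadratic} is
continuous in $\theta$. So \eqref{eq:parseval} also holds for $\theta_4=0$.

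The $C_n$ are real and bounded below, because $K(h+\mu)$ is bounded. By
\eqref{eq:parseval} they are then bounded, and \eqref{eq:parseval} extends to
$\cH_N$. Hence $C_n=1$ and $\{\Psi_n\}$ is complete. The same argument for
$\theta'$ applies to $\{\Psi_n'\}$. Finally, if $t_n=t_m$ then $Q_m$ is a
multiple of $Q_n$, by Lemma~\ref{lem:wronskian}. By \eqref{eq:hyp} and
\eqref{eq:factor} this forces $m=n$.
\end{proof}

\subsection{Weak orthogonality and the induction step}

\begin{proposition}\label{prop:step}
The transform $\cS_{N+1}$ is an isometry.
\end{proposition}

\begin{proof}
We regard $\cH_{N+1}$ as $L^2(X,\mathrm dm(s);\cH_N)$ and let $s=i\sigma$
vary. The functions $K_n$ are pairwise nonproportional. So at a given $s_0$,
each $\Psi_n$ belongs to a simple nonzero eigenvalue of some finite real
combination of the operators $K(u)K'(v)$ with real $u,v$. By analytic
perturbation theory, $(\Psi_n,\Psi_n',Q_n,t_n,c_n)$ extends to an analytic
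\emph{branch} near $s_0$.

Distinct eigenlines at the same $s$ are orthogonal. Hence branches are open in
the separable metric space of pairs $(s,\text{eigenline})$, and countably many
of them cover it. By Proposition~\ref{prop:complete}, the functions
$f=\varphi(s)\Psi(x;s)$, with $\Psi$ a branch and
$\varphi\in C^\infty_{\mathrm c}$, span a dense subspace over every bounded
$s$-interval. Over such an interval $f\mapsto(\cS_{N+1}f)(\gamma)$ is
continuous. So it suffices to compare inner products of these functions. By
\eqref{eq:factor},
\[
\cS_{N+1}f=\int\varphi(s)\,\overline{c_\Psi(s)\,Q(\,\cdot\,;s)^{\otimes(N+1)}}
\dd m(s),
\]
where $c_\Psi$ is the constant of the branch.

Take two branches, with Baxter solutions $Q$ at $s$ and $P$ at $s'=i\sigma'$.
By \eqref{eq:andreief} we need the weak limit of
$D_R(s,s'):=\det(M^R_{kl})_{k,l=0}^N$. Only the entry $M^R_{NN}$ fails to
converge. Its cofactor tends exponentially fast to
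$\Delta(s,s'):=(Q^{\otimes N},P^{\otimes N})$. By \eqref{eq:real} we have
$q_-=\overline{q_+}$. Let $q,q'$ be the coefficients $q_+$ of $Q$ and $P$. By
Lemma~\ref{lem:asymptotics}, up to a locally uniformly convergent term,
\[
M^R_{NN}=\frac4{\sqrt{w_1w_2}}\int_0^R
\re(qe^{i\alpha\sigma y})\,\re(q'e^{i\alpha\sigma'y})\dd y.
\]
Since $2\pi/\alpha=w_1w_2$, it follows that
\[
D_R\longrightarrow\sqrt{w_1w_2}\,\re(q\overline{q'})\,\Delta\;
\delta_0(\sigma-\sigma')
+\mathrm{p.v.}\,\frac{b(\sigma,\sigma')}{\sigma-\sigma'},
\]
where $\delta_0$ is the Dirac mass and $b$ is smooth.

For $s\ne s'$ we have $p_N=(-1)^N(c(s)-c(s'))\ne0$. Replace the last row of
the matrix by $\sum_kp_kM^R_{kl}$, which multiplies $D_R$ by $p_N$. By
Lemma~\ref{lem:green} and the Riemann--Lebesgue lemma, $D_R\to0$ weakly off
the diagonal. Hence $b=0$.

Now let $s=s'$. If the two eigenlines differ, then $\Delta=0$ by
\eqref{eq:hyp}. If they agree, we may assume that the branches coincide near
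$s$. Then $|c_\Psi|^2\Delta=1$ by \eqref{eq:hyp}, and $|q|^2=\Gamma(\pm2s)$ by
Lemma~\ref{lem:wronskian} and $C_n=1$. Finally,
$\sqrt{w_1w_2}\,\Gamma(\pm2s)\,\delta_0(\sigma-\sigma')$ is the kernel of the
identity with respect to $\mathrm dm$.
\end{proof}

\subsection{Unitarity and the spectrum}
The induction is complete, so \eqref{eq:hyp} and its consequences hold for all
$N$. Let $\cS_N'$ and $\Phi'$ denote the transform and its kernel for
$\theta'$.

\begin{theorem}[Multivariate Ruijsenaars transform]\label{thm:unitary}
Let $N\ge1$ and $\theta_1,\ldots,\theta_{2N+2}\in i\R$. Then $\cS_N$ extends to
a unitary map from $\cH_N$ onto the symmetric functions in
$L^2(X^N,\omega_N)$, with $\omega_N$ given by \eqref{eq:omega}. Its inverse is
\[
(\cS_N^{-1}g)(x)=\int_{X^N}g(\gamma)\,\Phi^{(N)}_\gamma(x)\dd\omega_N(\gamma),
\]
where the integral is an $L^2$-limit of truncated integrals.
\end{theorem}

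\begin{proof}
Only surjectivity remains. Choose any $\theta_{2N+3}$, $\theta_{2N+4}$ and $s$.
By \eqref{eq:factor} and Proposition~\ref{prop:complete}, the range of $\cS_N$
is the closed span of the $\overline{Q_n}^{\otimes N}$. Replacing $\theta$ by
$\theta'$ interchanges $\Psi_n$ and $\Psi_n'$ and keeps $K_n$. It therefore
divides $Q_n$ by $U:=U_1U_2U_3U_{2N+4}$. Hence
\begin{equation}\label{eq:range}
\cS_N'\Psi_n\in\C\,(U\overline{Q_n})^{\otimes N},\qquad
\operatorname{ran}\cS_N'=U^{\otimes N}\operatorname{ran}\cS_N.
\end{equation}
Neither range depends on $\theta_{2N+4}$, and $\Gamma(w\pm\gamma)=1$. So
$\operatorname{ran}\cS_N$ is invariant under multiplication by
$\prod_j\Gamma(w+\tau\pm\gamma_j)$ for all $\tau\in i\R$. This family is
closed under conjugation. It separates the points of $X^N/S_N$, as one sees
from its poles on $\re\tau=-w$. Thus the range is the $L^2$-space of a
measurable subset. This subset has full measure, because $Q_n\ne0$ almost
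everywhere.
\end{proof}

\begin{theorem}[Spectrum of the open chain]\label{thm:spectrum}
Let $N\ge1$, $\theta\in(i\R)^{2N+4}$ and $s\in i\R$. Let $\Sigma$ be the set
of $t\in\mathcal T$ for which \eqref{eq:baxter} has an admissible solution.
\begin{enumerate}
\item The set $\Sigma$ has no accumulation point, and its elements are real on
$i\R$. For $t\in\Sigma$ the admissible solution $Q_t$ is unique up to a
scalar, and it can be normalized to satisfy \eqref{eq:wronskian} with $C_Q=1$.
\item The functions
\[
\Psi_t(x):=\int_{X^N}\Phi'_\gamma(x)\prod_{j=1}^N
\Bigl(Q_t(\gamma_j)\prod_{r=4}^{2N+3}\Gamma(w-\theta_r\pm\gamma_j)\Bigr)
\dd\omega_N(\gamma),\qquad t\in\Sigma,
\]
form an orthogonal basis of $\cH_N$, and
\[
\|\Psi_t\|^2=\det\Bigl(\int_X|Q_t|^2\,c^k\tilde c^{\,l}\dd m
\Bigr)_{k,l=0}^{N-1}.
\]
\item For $\lambda\in i\R$, the self-adjoint operator defined by
$\Psi_t\mapsto t(\lambda)\Psi_t$ extends $T(\lambda)|_{\mathcal D}$. Thus the
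transfer matrices have strongly commuting self-adjoint extensions with simple
joint spectrum $\Sigma$.
\item The set $\Sigma$ is invariant under $W(D_{2N+4})$, acting on $\theta$ by
permutations and even numbers of sign changes.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:unitary} and \eqref{eq:factor}, the $Q_n^{\otimes N}$ are
an orthogonal basis of the symmetric functions in $L^2(\omega_N)$. Let $Q$ be
admissible for some $t\in\mathcal T$. Then $Q^{\otimes N}$ is a nonzero element
of this space, by \eqref{eq:andreief}. By Lemma~\ref{lem:green}, $t$ must be
one of the $t_n$. So $\Sigma=\{t_n\}$.

Reality, uniqueness and the normalization now follow from
Propositions~\ref{prop:factor} and~\ref{prop:complete} and
Lemma~\ref{lem:wronskian}. Since $K(u)$ is compact, $Q_n\to0$ pointwise on the
open strip. If infinitely many $t_n$ stayed bounded, \eqref{eq:continue} would
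give $Q_n(\lambda+w)\to0$ and $Q_n(\lambda-w)\to0$ along this subsequence, for
generic $\lambda\in i\R$. This contradicts $C_n=1$, and (1) is proved.

By \eqref{eq:real}, $U\overline{Q_n}=Q_n/\prod_{r=4}^{2N+3}U_r$ on $i\R$. So
\eqref{eq:range} shows that $\Psi_{t_n}$ is a nonzero multiple of $\Psi_n$.
Together with \eqref{eq:andreief} this gives (2).

Let $T^\dagger:=\overline{T^\tr}$ be the formal adjoint. By \eqref{eq:weak},
$(T^\dagger f,\Psi_n)=t_n(f,\Psi_n)$ for $f\in\mathcal D$. So the self-adjoint
operator in (3) extends $T^\dagger|_{\mathcal D}$. In particular $T^\dagger$
is symmetric on $\mathcal D$, and hence equal to $T$ there. This proves (3).

The space $\mathcal T$ consists of the even $w_2$-periodic meromorphic
functions that have the same principal parts as $A(\lambda)+A(-\lambda)$ and
satisfy $t/c^N\to(-1)^Nc(s)$ at infinity. The principal parts involve $\theta$
only through $\prod_r[\frac{w_2}2-\theta_r]$ and $\prod_r[\theta_r]$. So
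$\mathcal T$ is $W(D_{2N+4})$-invariant. Permutations do not change
\eqref{eq:baxter}, and the maps \eqref{eq:gauge} preserve the remaining
conditions for admissibility. This proves (4).
\end{proof}

\begin{remark}
The extensions in (3) are singled out by the Baxter operators: the $\Psi_t$
are the joint eigenfunctions of the operators $K(u)K(v)^*$, whose kernels are
symmetric in $w_1$ and $w_2$. We do not claim that $T(\lambda)$ is essentially
self-adjoint on $\mathcal D$. We have worked in the variables $x_j$
throughout, and have not written out a gauge transformation to the tensor
product representations of \cite{GL}. Equal and complex conjugate periods are
not treated.
\end{remark}

\appendix
\section{The hyperbolic gamma function}

We use $\Gamma(z):=G(w_1,w_2;i(z-w))$, where $G$ is Ruijsenaars' hyperbolic
gamma function; see \cite[App.~A]{R1} and \cite[App.~A]{GL}.

\subsection{Difference equations and estimates}
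The function $\Gamma$ is meromorphic, real on $\R$ and symmetric in $w_1,w_2$.
Its poles are $-kw_1-lw_2$ and its zeros are $2w+kw_1+lw_2$, with
$k,l\in\Z_{\ge0}$. It satisfies
\[
\Gamma(z+w_1)=[z]\Gamma(z),\qquad \Gamma(z)\Gamma(2w-z)=1,\qquad
\frac1{\Gamma(\pm z)}=-[z]\widetilde{[z]},
\]
and
\begin{equation}\label{eq:pole}
\Gamma(z)=\frac{\sqrt{w_1w_2}}{2\pi z}+O(1)\qquad(z\to0).
\end{equation}
As $\im z\to-\infty$ with $\re z$ bounded,
$\Gamma(a\pm z)=e^{-i\alpha(w-a)z}(1+O(e^{-\varepsilon|z|}))$. This is locally
uniform in $a$, and in complex periods near positive ones. For $a$ in a
compact subset of $(0,2w)$ and $x,y\in i\R$ it follows that
\begin{equation}\label{eq:estimate}
|\Gamma(a+x)|\asymp e^{-\alpha(w-a)|x|/2},\qquad
W_a(x,y)\asymp e^{-2\alpha(w-a)\max(|x|,|y|)}.
\end{equation}
The density of $\mathrm dm$ is asymptotic to
$(w_1w_2)^{-1/2}e^{2\alpha w|x|}$.

\subsection{Integral identities}
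Put $V(a_1,\ldots,a_n):=\int_X\prod_r\Gamma(a_r\pm x)\dd m(x)$, where all
parameters have positive real part. The following identities are from
\cite{St} and \cite[\S4]{BRS}. If $a_1+\cdots+a_6=2w$, then
\begin{equation}\label{eq:beta}
V(a_1,\ldots,a_6)=\prod_{j<k}\Gamma(a_j+a_k).
\end{equation}
For $a+b+d=w$ this is the star--triangle relation
\begin{equation}\label{eq:star}
\int I_a(x,t)I_b(y,t)I_d(z,t)\dd m(t)=W_{a+b}(x,y)W_{b+d}(y,z)W_{a+d}(x,z).
\end{equation}
Let $a_1+\cdots+a_4=2S$ and $b_1+\cdots+b_4=2S'$, with $S+S'=2w$. Then
\begin{align}
V(a;b)&=\prod_{j<k}\Gamma(a_j+a_k)\Gamma(b_j+b_k)\;V(a+w-S;\,b+w-S'),
\label{eq:V1}\\
V(a;b)&=\prod_{j,k}\Gamma(a_j+b_k)\;V(S-a;\,S'-b).\label{eq:V2}
\end{align}

We may let $z\to\infty$ in \eqref{eq:star}, and also in \eqref{eq:V1} with
$b_3=d+z$ and $b_4=d-z$. The exponential factors in $z$ on the two sides
agree, and dominated convergence applies in all cases used above. So both
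identities remain true when every factor containing $z$ is deleted. This is
the convention $W_a(\,\cdot\,,\infty)=1$. In particular, as integral
operators,
\begin{equation}\label{eq:chain}
I_aI_b=I_{a+b},\qquad \re a>0,\quad\re b>0,\quad\re(a+b)<w.
\end{equation}

\begin{thebibliography}{99}

\bibitem{ADV} P. Antonenko, S. Derkachov, P. Valinevich,
\emph{BC-type open $SL(2,\C)$ spin chain}, arXiv:2508.04972.

\bibitem{BM} P. Baseilhac, X. Martin,
\emph{A bispectral $q$-hypergeometric basis for a class of quantum integrable
models}, J. Math. Phys. \textbf{59} (2018).

\bibitem{BTVZ} P. Baseilhac, S. Tsujimoto, L. Vinet, A. Zhedanov,
\emph{The Heun--Askey--Wilson algebra and the Heun operator of Askey--Wilson
type}, Ann. Henri Poincar\'e \textbf{20} (2019).

\bibitem{BDK} N. Belousov, S. Derkachov, S. Khoroshkin,
\emph{BC Toda chain I, II}, arXiv:2603.16380, arXiv:2603.16387.

\bibitem{BRS} F.J. van de Bult, E.M. Rains, J.V. Stokman,
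\emph{Properties of generalized univariate hypergeometric functions},
Comm. Math. Phys. \textbf{275} (2007), arXiv:math/0607250.

\bibitem{BT} A.G. Bytsko, J. Teschner,
\emph{Quantization of models with non-compact quantum group symmetry. Modular
XXZ magnet and lattice sinh-Gordon model}, arXiv:hep-th/0602093.

\bibitem{CS} D. Chicherin, V.P. Spiridonov,
\emph{The hyperbolic modular double and the Yang--Baxter equation},
arXiv:1511.00131.

\bibitem{DKM} S.E. Derkachov, G.P. Korchemsky, A.N. Manashov,
\emph{Baxter $Q$-operator and separation of variables for the open $SL(2,\R)$
spin chain}, arXiv:hep-th/0309144.

\bibitem{DKoM} S.E. Derkachov, K.K. Kozlowski, A.N. Manashov,
\emph{On the separation of variables for the modular XXZ magnet and the
lattice sinh-Gordon models}, arXiv:1806.04487.

\bibitem{GL} W. Groenevelt, R. Ledoux,
\emph{Multivariate analogues of Ruijsenaars' hypergeometric function},
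arXiv:2611.00445.

\bibitem{KMN} N. Kitanine, J.-M. Maillet, G. Niccoli,
\emph{Open spin chains with generic integrable boundaries: Baxter equation and
Bethe ansatz completeness from SOV}, arXiv:1401.4901.

\bibitem{KS} E. Koelink, J.V. Stokman,
\emph{The Askey--Wilson function transform}, Int. Math. Res. Not. (2001).

\bibitem{KA} I. Kotikov, P. Antonenko,
\emph{Baxter $Q$-operator and separation of variables for BC-type open
$SL(2,\C)$ spin chain}, arXiv:2611.16105.

\bibitem{NNR} B. Nazzal, A. Nedelin, S.S. Razamat,
\emph{Minimal $(D,D)$ conformal matter and generalizations of the van Diejen
model}, arXiv:2106.08335.

\bibitem{PG} V. Pasquier, M. Gaudin,
\emph{The periodic Toda chain and a matrix generalization of the Bessel
function recursion relations}, J. Phys. A \textbf{25} (1992).

\bibitem{RS} S.S. Razamat, E. Sabag,
\emph{Sequences of 6d SCFTs on generic Riemann surfaces as a 4d RG flow},
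J. High Energy Phys. (2020).

\bibitem{R1} S.N.M. Ruijsenaars,
\emph{A generalized hypergeometric function satisfying four analytic
difference equations of Askey--Wilson type},
Comm. Math. Phys. \textbf{206} (1999).

\bibitem{R3} S.N.M. Ruijsenaars,
\emph{A generalized hypergeometric function III. Associated Hilbert space
transform}, Comm. Math. Phys. \textbf{243} (2003).

\bibitem{RHS} S.N.M. Ruijsenaars,
\emph{Hilbert--Schmidt operators vs.\ integrable systems of elliptic
Calogero--Moser type IV. The relativistic Heun (van Diejen) case},
SIGMA \textbf{11} (2015).

\bibitem{Sk} E.K. Sklyanin,
\emph{Boundary conditions for integrable quantum systems},
J. Phys. A \textbf{21} (1988).

\bibitem{St} J.V. Stokman,
\emph{Hyperbolic beta integrals}, Adv. Math. \textbf{190} (2005).

\end{thebibliography}

\end{document}
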